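\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\fb}{f_{\partial}}

\begin{document}

\title[Positive perturbations of boundary conditions]{A short proof of a generation theorem for positive perturbations of boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gwi\.zd\.z and Tyran-Kami\'nska proved a generation theorem for positive, possibly unbounded, perturbations of boundary conditions in $L^1$. We derive it, under the same hypotheses, from the contraction case of the Hille--Yosida theorem and a one-line estimate in a weighted norm. No perturbation theorem is used. We also recover their result on a two-phase cell cycle model.
\end{abstract}

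\maketitle

\section{Introduction}

Consider in an $L^1$ space the initial-boundary value problem
\begin{equation}\label{e:ibvp}
u'(t)=Au(t),\quad \Psi_0u(t)=\Psi u(t),\quad t>0,\quad u(0)=f.
\end{equation}
One may think of $\Psi_0u$ as the flux entering through the boundary, and of the positive operator $\Psi$ as a rule that prescribes this flux. The rule may be unbounded and may create mass. Gwi\.zd\.z and Tyran-Kami\'nska \cite[Theorem 1]{GT} gave conditions under which \eqref{e:ibvp} is governed by a positive $C_0$-semigroup, building on Greiner's work \cite{greiner} on bounded $\Psi$. Our aim is a direct proof of their theorem.

The proof in \cite{GT} rewrites \eqref{e:ibvp} as an additive perturbation of a non-densely defined operator on a product space. After a resolvent bound and a spectral radius condition have been checked, generation is supplied by Thieme's extension \cite[Theorem 1.4]{thieme} of the theorem of Desch and Voigt \cite{desch,voigt}. Already for dense domains, the usual proof of that theorem splits the perturbation into small parts and applies Miyadera's perturbation theorem to each. The later papers \cite{GT2,T} use Kato's method and assume that no mass is created. Other results on boundary perturbations rest on extrapolation spaces, admissibility and input-output maps; see \cite{ABE} and, for positive semigroups, \cite{BE,EM}.

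We need none of these tools. We add to the mass of a function the boundary flux that it produces in the resolvent equation at one fixed parameter. This defines an equivalent norm, in which the assumed mass balance becomes the single estimate \eqref{e:est}. For zero boundary data this estimate is the Hille--Yosida bound, and for zero interior data it gives the density of the domain.

Several ingredients are known. The algebra in Step 1 of our proof is Greiner's \cite{greiner} and also appears in \cite{GT}. Weighting an $L^1$ norm so that a positive operator becomes a contraction is a classical device of Perron--Frobenius theory; for a weighted norm in a transport problem see \cite[Section 3]{BFN}. Obtaining generation from a positive resolvent at one point is in the spirit of Arendt \cite[Theorem 2.5]{arendt}. Our contribution is the observation that the weight \eqref{d:N} reduces the whole theorem to one line of computation. Section~\ref{s:gen} contains the complete proof. Sections~\ref{s:cell} and~\ref{s:proof} treat the cell cycle model of \cite{GT}.

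\section{General results}\label{s:gen}

Let $L^1=L^1(E,m)$ and $L^1_\partial=L^1(E_\partial,m_\partial)$ be the real Lebesgue spaces over two $\sigma$-finite measure spaces, with identity operators $I$ and $I_\partial$. A linear operator is \emph{positive} if it maps the nonnegative elements of its domain to nonnegative elements, and a \emph{positive semigroup} is a $C_0$-semigroup of such operators. We are given a subspace $\D\subseteq L^1$ and linear operators $A\colon\D\to L^1$ and $\Psi_0,\Psi\colon\D\to L^1_\partial$. The hypotheses of \cite{GT} are as follows.
\begin{enumerate}[(i)]
\item For every $\lambda>0$ there is a positive operator $\Psi(\lambda)\colon L^1_\partial\to\D$ such that $(\lambda I-A)\Psi(\lambda)=0$ and $\Psi_0\Psi(\lambda)=I_\partial$.
\item $\Psi$ is positive and, for some $\omega$ and all $\lambda>\omega$, the operator $I_\partial-\Psi\Psi(\lambda)$ has a positive inverse on $L^1_\partial$.
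\item The restriction $A_0$ of $A$ to $\D(A_0)=\{u\in\D:\Psi_0u=0\}$ generates a positive semigroup $\{S_0(t)\}_{t\ge0}$ on $L^1$.
\item Every nonnegative $u\in\D$ satisfies $\int_EAu\,dm\le\int_{E_\partial}\Psi_0u\,dm_\partial$.
\end{enumerate}
Since $\Psi(\lambda)$ is given only for $\lambda>0$, it is understood that $\omega\ge0$.

We use three standard facts.
\begin{enumerate}[(a)]
\item \emph{The Hille--Yosida theorem} \cite[Corollaries II.3.6 and III.5.5]{EN}. Let $G$ be a densely defined operator on a Banach space and let $\mu\in\mathbb R$. If $R(\lambda,G)=(\lambda I-G)^{-1}$ exists and has norm at most $1/(\lambda-\mu)$ for all $\lambda>\mu$, then $G$ generates a $C_0$-semigroup with $\|S(t)\|\le e^{\mu t}$. Moreover, $S(t)f=\lim_{n}(\frac ntR(\frac nt,G))^nf$, so positive resolvents give a positive semigroup.
\item A positive operator $T$ defined on a whole $L^1$ space, with values in another one, satisfies $|Tf|\le T|f|$ and is bounded. Otherwise there would be $f_n\ge0$ with $\|f_n\|\le2^{-n}$ and $n\le\|Tf_n\|\le\|T\sum_kf_k\|$ for all $n$.
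\item Under (iii) and (iv), $R(\lambda,A_0)$ exists and is positive for every $\lambda>0$. Indeed, $\frac{d}{dt}\|S_0(t)f\|=\int_EAS_0(t)f\,dm\le0$ for nonnegative $f\in\D(A_0)$. Such $f$ are dense in the positive cone, so each $S_0(t)$ is a contraction.
\end{enumerate}

\begin{theorem}[{\cite[Theorem 1]{GT}}]\label{t:gen}
If \textup{(i)--(iv)} hold, then the restriction $A_\Psi$ of $A$ to
\[
\D(A_\Psi)=\{u\in\D:\Psi_0u=\Psi u\}
\]
generates a positive semigroup $\{S(t)\}_{t\ge0}$ on $L^1$, and for all $\lambda>\omega$
\begin{equation}\label{e:res}
R(\lambda,A_\Psi)=\bigl(I+\Psi(\lambda)(I_\partial-\Psi\Psi(\lambda))^{-1}\Psi\bigr)R(\lambda,A_0).
\end{equation}
\end{theorem}

\begin{proof}
\emph{Step 1: the stationary problem.} For $\lambda>\omega$, $f\in L^1$ and $\fb\in L^1_\partial$ we look for $u\in\D$ with
\begin{equation}\label{e:bvp}
\lambda u-Au=f,\qquad \Psi_0u-\Psi u=\fb.
\end{equation}
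If $b=\Psi_0u$, then $u-\Psi(\lambda)b\in\D(A_0)$. By (i) and (c), the solutions of the first equation are therefore exactly the functions
\[
u=R(\lambda,A_0)f+\Psi(\lambda)b,\qquad b\in L^1_\partial,
\]
and they satisfy $\Psi_0u=b$. By (ii), the second equation then says that
\[
b=(I_\partial-\Psi\Psi(\lambda))^{-1}\bigl(\Psi R(\lambda,A_0)f+\fb\bigr).
\]
Hence \eqref{e:bvp} has a unique solution $u=U_\lambda(f,\fb)$, and the linear operators $U_\lambda$ and $\Psi_0U_\lambda$ are positive. In particular, $R(\lambda,A_\Psi)=U_\lambda(\cdot,0)$ exists, is positive, is bounded by (b), and is given by \eqref{e:res}.

\emph{Step 2: the estimate.} Fix $\mu>\omega$ and define a positive linear functional by
\begin{equation}\label{d:N}
N(f,\fb)=\int_Ef\,dm+\int_{E_\partial}\Psi_0U_\mu(f,\fb)\,dm_\partial.
\end{equation}
Then $\|f\|_*=N(|f|,0)$ is a norm on $L^1$, and $\|f\|\le\|f\|_*\le M\|f\|$ for some $M$, by (b).

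Let $\lambda>\mu$, let $f,\fb\ge0$, and put $u=U_\lambda(f,\fb)\ge0$. We have $f-(\lambda-\mu)u=\mu u-Au$ and, by uniqueness, $U_\mu(\mu u-Au,\fb)=u$. Thus (iv) gives
\begin{align*}
N(f,\fb)-(\lambda-\mu)\|u\|_*&=N(\mu u-Au,\fb)\\
&=\mu\|u\|-\int_EAu\,dm+\int_{E_\partial}\Psi_0u\,dm_\partial\ge0.
\end{align*}
For data of arbitrary sign we have $|U_\lambda(f,\fb)|\le U_\lambda(|f|,|\fb|)$, and so
\begin{equation}\label{e:est}
\|U_\lambda(f,\fb)\|_*\le\frac{N(|f|,|\fb|)}{\lambda-\mu},\qquad\lambda>\mu.
\end{equation}

\emph{Step 3: generation.} With $\fb=0$, estimate \eqref{e:est} reads
\[
\|R(\lambda,A_\Psi)f\|_*\le\frac{\|f\|_*}{\lambda-\mu}.
\]
With $f=0$, it shows that for every $v\in\D$ the functions
\[
v-U_\lambda(0,\Psi_0v-\Psi v)\in\D(A_\Psi)
\]
tend to $v$ as $\lambda\to\infty$. As $\D\supseteq\D(A_0)$ is dense in $L^1$, so is $\D(A_\Psi)$. Now apply (a) in the equivalent norm $\|\cdot\|_*$.
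\end{proof}

\begin{remark}
One can take $M=1+\|\Psi R(\mu,A_\Psi)\|$, so the proof also yields the explicit bound
\[
\|S(t)\|\le\bigl(1+\|\Psi R(\mu,A_\Psi)\|\bigr)e^{\mu t},\qquad t\ge0,\ \mu>\omega.
\]
\end{remark}

A special case of \cite[Example 1]{GT} shows what the new norm looks like, and why (a) cannot be applied in the original one.

\begin{example}
On $L^1[0,1]$ take $\D=W^{1,1}[0,1]$, $Au=u'$, $\Psi_0u=u(1)$ and $\Psi u=cu(0)$, where $c>1$ and $L^1_\partial=\mathbb R$. Then $\Psi\Psi(\lambda)=ce^{-\lambda}$, and (i)--(iv) hold with $\omega=\log c$. Mass moves to the left, leaves at $0$ and re-enters at $1$ multiplied by $c$. Hence $\|S(t)\|=c$ for $0<t\le1$, and no bound $\|S(t)\|\le e^{\mu t}$ is possible. Formula \eqref{d:N} gives
\[
\|f\|_*=\int_0^1|f(x)|w(x)\,dx,\qquad w(x)=1+\frac{ce^{-\mu x}}{1-ce^{-\mu}}.
\]
Since $w(0)=1+cw(1)$, a passage through the boundary lowers the weighted mass.
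\end{example}

\section{A cell cycle model with two phases}\label{s:cell}

We recall the model of \cite[Section 3]{GT}. A cell spends a random time with probability density $h$ in a first phase and a fixed time $T_B>0$ in a second one. It then divides into halves, and one daughter is followed. Its size obeys $x'=g(x)$, where $g\colon(0,\infty)\to(0,\infty)$ is globally Lipschitz. Let $\pi_t$ be the flow of this equation, with $\pi_t0=\lim_{y\downarrow0}\pi_ty$. Put $H(a)=\int_a^\infty h(r)\,dr$ and $\rho=h/H$. The age within phase $i$ ranges over $J_i$, where $J_1=\{a>0:H(a)>0\}$ is the interval on which $\rho$ is defined and $J_2=(0,T_B)$.

The age-size densities $p_i(t,a,x)$ live on $E_i=\{(a,x):a\in J_i,\ x>\pi_a0\}$ and satisfy
\begin{equation}\label{e:cell}
\begin{aligned}
\partial_tp_1+\partial_ap_1+\partial_x(gp_1)&=-\rho p_1,&\quad p_1(t,0,x)&=2p_2(t,T_B,2x),\\
\partial_tp_2+\partial_ap_2+\partial_x(gp_2)&=0,& p_2(t,0,x)&=\int_{J_1}\rho(a)p_1(t,a,x)\,da,
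\end{aligned}
\end{equation}
with $p_i=0$ for $x\le\pi_a0$. On $Y=L^1(0,\infty)$ consider the positive, integral preserving operators
\begin{gather*}
\hat\pi_af(x)=f(\pi_{-a}x)\frac{g(\pi_{-a}x)}{g(x)}\mathbf 1_{\{x>\pi_a0\}},\\
Qf=\int_0^\infty h(a)\hat\pi_af\,da,\qquad Vf(x)=2(\hat\pi_{T_B}f)(2x).
\end{gather*}
They carry a size density through a time $a$ of growth, through the first phase, and through the second phase and division, respectively. Their product $P=VQ$ is the mother-to-daughter operator of \cite{GT}: for $2x>\pi_{T_B}0$ and $z=\pi_{-T_B}(2x)$, the substitution $r=\pi_{-a}z$ gives
\[
Pf(x)=\frac2{g(2x)}\int_0^zh\Bigl(\int_r^z\frac{ds}{g(s)}\Bigr)f(r)\,dr.
\]
By a \emph{steady state} we mean an invariant probability density.

\begin{theorem}[{\cite[Theorem 4]{GT}}]\label{t:cell}
Problem \eqref{e:cell} is governed by a unique positive semigroup on $L^1=L^1(E_1)\times L^1(E_2)$, and this semigroup preserves the integral. If $H$ is integrable, then the semigroup has a steady state exactly when $P$ has one.
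\end{theorem}

\section{Proof of Theorem~\ref{t:cell}}\label{s:proof}

We straighten the characteristics, which makes trace theorems for transport operators unnecessary. The $C^1$ diffeomorphism $(a,y)\mapsto(a,\pi_ay)$ of $J_i\times(0,\infty)$ onto $E_i$ takes the vector field $\partial_a$ to $\partial_a+g\partial_x$. So the substitution $p_i(a,\cdot)=\hat\pi_au_i(a)$ identifies $L^1(E_i)$ with $L^1(J_i;Y)$, preserving order and integrals. Testing against $C^1_c$ functions shows that it turns $\partial_ap_i+\partial_x(gp_i)$ into the weak derivative $u_i'$ with respect to $a$. Thus \eqref{e:cell} is problem \eqref{e:ibvp} with $L^1_\partial=Y\times Y$ and
\begin{gather*}
\D=\{u\in W^{1,1}(J_1;Y)\times W^{1,1}(J_2;Y):\rho u_1\in L^1(J_1;Y)\},\\
Au=(-u_1'-\rho u_1,-u_2'),\qquad\Psi_0u=(u_1(0),u_2(0)),\\
\Psi u=\Bigl(Vu_2(T_B),\int_{J_1}\rho(a)\hat\pi_au_1(a)\,da\Bigr).
\end{gather*}

For $u\in\D$ the limit of $u_1$ at the right end of $J_1$ exists. It is zero, because $\rho u_1$ is integrable there and $\rho=-(\log H)'$ is not. Therefore
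\begin{equation}\label{e:mass}
\int_EAu\,dm=\int_{E_\partial}(\Psi_0u-\Psi u)\,dm_\partial,\qquad u\in\D.
\end{equation}
Since $\Psi$ is positive, (iv) follows.

Let $\lambda>0$, $H_1=H$ and $H_2=1$. The equations $\lambda u-Au=f$, $\Psi_0u=b$ have the unique solution
\[
u_i(a)=e^{-\lambda a}H_i(a)\Bigl(b_i+\int_0^a\frac{e^{\lambda s}f_i(s)}{H_i(s)}\,ds\Bigr).
\]
It lies in $\D$, because Fubini's theorem gives
\[
\|(\lambda+\rho)u_1\|+\lambda\|u_2\|\le\|b\|+\|f\|.
\]
Taking $f=0$ we get (i). Taking $b=0$ we see that $\lambda R(\lambda,A_0)$ is a positive contraction. As $\D(A_0)$ contains the dense set $C^1_c(J_1;Y)\times C^1_c(J_2;Y)$, (iii) follows from (a). Finally, the positive operator
\[
\Psi\Psi(\lambda)b=\Bigl(e^{-\lambda T_B}Vb_2,\int_0^\infty e^{-\lambda a}h(a)\hat\pi_ab_1\,da\Bigr)
\]
has norm at most $\max\{e^{-\lambda T_B},\int_0^\infty e^{-\lambda a}h(a)\,da\}<1$, as in \cite{GT}. The Neumann series gives (ii) with $\omega=0$.

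By Theorem~\ref{t:gen}, $A_\Psi$ generates a positive semigroup, which is unique because a generator determines its semigroup. By \eqref{e:mass}, the integral of $S(t)f$ is constant in $t$ for $f\in\D(A_\Psi)$, and hence for all $f\in L^1$.

The fixed points of the semigroup are the $u\in\D(A_\Psi)$ with $Au=0$. If $H$ is integrable, the solutions of $Au=0$ in $\D$ are exactly the pairs $u=(Hb_1,b_2)$ with $b_1,b_2\in Y$. For these, $\Psi_0u=(b_1,b_2)$ and $\Psi u=(Vb_2,Qb_1)$. So the fixed points are the pairs $(Hb_1,Qb_1)$ with $Pb_1=b_1$. Such a pair is nonnegative and nonzero if and only if $b_1$ is. Normalizing completes the proof.\qed

\section{Final remarks}

The functional \eqref{d:N} has a simple meaning, which the proof did not use. For nonnegative $f\in\D(A_\Psi)$, writing the resolvent as a Laplace transform gives
\[
\|f\|_*=\|f\|+\int_0^\infty e^{-\mu t}\|\Psi S(t)f\|\,dt.
\]
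This is the present mass plus all the mass that will ever enter through the boundary, discounted at rate $\mu$. Mass that enters has thus been counted in advance.

The computation of Step 2 also applies to additive perturbations. Let $G$ be an operator on $L^1$ with $\int_EGu\,dm\le0$ for nonnegative $u\in\D(G)$. Let $B\colon\D(G)\to L^1$ be positive, and suppose that $R(\lambda,G+B)$ exists and is positive for all $\lambda\ge\mu$, where $\mu\ge0$. Then $N(f)=\int_E(f+BR(\mu,G+B)f)\,dm$ satisfies
\[
N(\mu u-Gu-Bu)=\mu\|u\|-\int_EGu\,dm\ge0,\qquad 0\le u\in\D(G).
\]
Hence $(\lambda-\mu)R(\lambda,G+B)$ is a contraction in the norm $N(|f|)$ for $\lambda>\mu$, whether or not $\D(G)$ is dense. This is the case of the theorems of Desch, Voigt and Thieme on which \cite{GT} relies. Their general form makes no sign assumption on $\int_EGu\,dm$, and we do not claim to reprove it.

\begin{thebibliography}{99}

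\bibitem{ABE}
M.~Adler, M.~Bombieri and K.-J.~Engel, \emph{On perturbations of generators of $C_0$-semigroups}, arXiv:1402.1353 (2014).

\bibitem{arendt}
W.~Arendt, \emph{Resolvent positive operators}, Proc. London Math. Soc. \textbf{54} (1987), 321--349.

\bibitem{BFN}
J.~Banasiak, A.~Falkiewicz and P.~Namayanja, \emph{Semigroup approach to diffusion and transport problems on networks}, arXiv:1503.00686 (2015).

\bibitem{BE}
A.~Barbieri and K.-J.~Engel, \emph{Perturbations of positive semigroups factorized via AM- and AL-spaces}, J. Evol. Equ. \textbf{25} (2025), article 25; see also arXiv:2405.18947.

\bibitem{desch}
W.~Desch, \emph{Perturbations of positive semigroups in AL-spaces}, unpublished preprint (1988); cited here through \cite{voigt}.

\bibitem{EM}
Y.~El Gantouh and M.~Mahinzaeim, \emph{Exponential stability of abstract boundary-coupled positive systems}, arXiv:2606.23549 (2026).

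\bibitem{EN}
K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, New York, 2000.

\bibitem{greiner}
G.~Greiner, \emph{Perturbing the boundary conditions of a generator}, Houston J. Math. \textbf{13} (1987), 213--229.

\bibitem{GT}
P.~Gwi\.zd\.z and M.~Tyran-Kami\'nska, \emph{Positive semigroups and perturbations of boundary conditions}, arXiv:1807.06992 (2018).

\bibitem{GT2}
P.~Gwi\.zd\.z and M.~Tyran-Kami\'nska, \emph{Densities for piecewise deterministic Markov processes with boundary}, arXiv:1906.05610 (2019).

\bibitem{thieme}
H.~R.~Thieme, \emph{Positive perturbations of dual and integrated semigroups}, Adv. Math. Sci. Appl. \textbf{6} (1996), 445--507.

\bibitem{T}
M.~Tyran-Kami\'nska, \emph{Transport equations and perturbations of boundary conditions}, arXiv:2006.01560 (2020).

\bibitem{voigt}
J.~Voigt, \emph{On resolvent positive operators and positive $C_0$-semigroups on AL-spaces}, Semigroup Forum \textbf{38} (1989), 263--266.

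\end{thebibliography}

\end{document}
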